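\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\aem}{\alpha_{\mrm{em}}}
\newcommand{\as}{\alpha_{\mrm{s}}}
\newcommand{\dd}{\mrm{d}}
\newcommand{\q}{\mrm{q}}
\newcommand{\g}{\mrm{g}}
\newcommand{\ee}{\mrm{e}^+\mrm{e}^-}
\newcommand{\MS}{\overline{\mrm{MS}}}

\begin{document}
\sloppy

\begin{center}
{\LARGE\bf On the shape of the non-perturbative part}\\[4mm]
{\LARGE\bf of the photon structure function}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The momentum sum rule of the photon says nothing about how the momentum is
shared between quarks and gluons, or distributed in $x$. We extend the sum
rule to two different photon virtualities, to all orders in $\as$, and combine
it with unitarity. This gives model-independent upper and lower bounds on the
momentum that any parton species carries in any range of $x$ in the real
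photon. The bounds involve only virtual-photon distributions and the
$\ee$ annihilation cross section. They are shown to be the strongest that
follow from the sum rule and positivity. Up to higher twists, their width
decreases geometrically with the number of virtualities used.
\end{abstract}

\subsubsection*{1.~~Introduction}

The evolution of the parton distribution functions (PDFs) of the photon is
known to next-to-next-to-leading order (NNLO) \cite{MVV}, but its starting
point is not. In the usual decomposition
\begin{equation}
f_a^\gamma(x,Q^2)=f_a^{\gamma,\mrm{PT}}(x,Q^2,Q_0^2)
 +f_a^{\gamma,\mrm{NP}}(x,Q^2,Q_0^2)
\label{deco}
\end{equation}
the first term vanishes at $Q=Q_0$ and is calculable. The second contains one
unknown function for each parton species. It is of leading twist, so that its
moments decrease at most as powers of $\as(Q^2)$. It has been approached in
three ways.

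The first is to choose a functional form and to fit it, or to borrow it from
the pion \cite{GRV}. The most recent analyses fit five parameters to
$F_2^\gamma$ \cite{VALO} or six to jet cross sections \cite{PL}. They provide
uncertainties, which are conditional on the form chosen.

The second starts from a photon of large virtuality $P^2$, whose PDFs are
calculable \cite{UW}, and extrapolates to $P^2=0$ with a
resonance-plus-continuum model \cite{Ioffe}. No bound is available on the
error that this model introduces.

The third uses $\ee$ annihilation. Schuler and Sj\"ostrand \cite{Schuler,SaS}
obtained a momentum sum rule from a dispersion relation in the photon mass. They
worked at leading order and dropped the single-pole terms of that relation on the
grounds of (generalized) vector-meson dominance. Frankfurt and Gurvich
\cite{FG} expressed the $P^2$ dependence of the momentum sum through the hadronic
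vacuum polarization without that assumption, and normalized it with the
lowest-order box diagram. Its scale dependence beyond leading order follows
from the splitting functions, see \cite{Vogt}. In all these forms the sum rule
fixes one number for the real photon. As stressed in \cite{Schuler}, it leaves
the shape of the input open, including its division into quarks and gluons.

We show that annihilation data constrain the shape as well. The sum rule has an
exact extension to the interference between photons of different virtualities,
eq.~(\ref{MT}). A large interference is possible only between similar
distributions, so the real photon cannot differ arbitrarily from virtual ones.
The resulting bounds (\ref{overlap}) and (\ref{final}), their optimality and
their convergence are the main results of this paper, and are to our knowledge
new.

Several of the ingredients are borrowed. The Ward identity used below is
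familiar from studies of the trace anomaly \cite{TJJ}. The Cauchy--Schwarz
inequality has been applied to photon helicities at a fixed virtuality
\cite{SSU} and to generalized parton distributions of hadrons \cite{Pob}.
Bounding an unknown amplitude by a known two-point function is the idea behind
the unitarity bounds on form factors \cite{BMR}. The relation between the overlap
of two states and that of their probability distributions is standard in
quantum mechanics \cite{Wootters}.

We work to first order in $\aem$. Besides Ward identities, unitarity and the
dispersion relation for the vacuum polarization, we take for granted the
renormalization of twist-two operators and the operator product expansion (OPE),
as in any deep-inelastic sum rule. No hadronic model enters.

\subsubsection*{2.~~The sum rule for two photon masses}

We first derive the momentum sum for a photon that enters with one virtuality
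and leaves with another. Let $\ell$ and $p_0$ be light-like, write
$v^+=\ell\cdot v$ and $p^+=p_0^+>0$, and define
\begin{equation}
p_i=p_0-\frac{P_i^2}{2p^+}\,\ell\ ,\qquad p_i^2=-P_i^2\le0\ ,\qquad
\Delta\equiv p_2-p_1=\frac{P_1^2-P_2^2}{2p^+}\,\ell\ .
\label{kin}
\end{equation}
The photons have the same plus momentum and no transverse momentum. Couple QCD
through $-j_\mu A^\mu$ to the external field
\begin{equation}
A^\mu(y)=z_1\,\epsilon_1^\mu\,e^{-ip_1y}+z_2\,\epsilon_2^\mu\,e^{ip_2y}\ ,
\end{equation}
with field strength ${\cal F}^{\mu\nu}$. For transverse (T) photons,
$\epsilon_1=\epsilon_2=\epsilon$ is a real vector orthogonal to $p_0$ and
$\ell$ with $\epsilon^2=-1$, and we average over its two directions. For
longitudinal (L) photons, $\epsilon_i=p_i/P_i+P_i\ell/p^+$.

Let $\langle O\rangle_{12}$ be the coefficient of $z_1z_2$ in the vacuum
expectation value $\langle O(0)\rangle_A$. For $P_1=P_2$ this is the usual
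photon matrix element, contact terms included. The even moments of the PDFs are
defined by the $\MS$-renormalized twist-two operators:
\begin{gather}
O_\q^n=\bar\psi_\q\gamma^+(iD^+)^{n-1}\psi_\q\ ,\qquad
O_\g^n=-G^{+\lambda}(iD^+)^{n-2}G^+{}_\lambda\ ,\nonumber\\
\langle O_a^n\rangle_{12}=2(p^+)^n\int_0^1\dd x\,x^{n-1}
 f_a(x,\mu^2;P_1^2,P_2^2)\ .
\label{def}
\end{gather}
Here $a$ runs over the gluon and the $n_f$ active flavours, and $f_\q$ includes
the antiquark. We seek $M=\sum_a\int_0^1\dd x\,xf_a$.

Total plus-derivatives do not contribute, since $\Delta^+=0$. The sum of the bare
$n=2$ operators is therefore the component $T^{++}$ of the symmetric
energy--momentum tensor of quarks and gluons. In the dimensionally regularized
theory this tensor obeys the Lorentz-force identity \cite{TJJ}
\begin{equation}
\partial_\mu\langle T^{\mu\nu}\rangle_A
 ={\cal F}^{\nu\lambda}\,\langle j_\lambda\rangle_A\ .
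\label{ward}
\end{equation}
Gauge-fixing and ghost terms are BRST variations and drop out of the expectation
value. Take $\nu=+$ and the coefficient of $z_1z_2$, which is proportional to
$e^{i\Delta y}$. Because $\Delta$ is parallel to $\ell$, the left-hand side at
$y=0$ contains only the component we want:
\begin{equation}
i\Delta_\mu\langle T^{\mu+}\rangle_{12}
 =ip^+\,(P_1^2-P_2^2)\,M^{\mrm{bare}}\ .
\label{lhs}
\end{equation}

On the right-hand side the current is needed only to first order in $A$. For a
wave of virtuality $P^2$ with $\partial\cdot A=0$ it is
$\langle j^\mu\rangle_A=-P^2\,\Pi^{\mrm{bare}}(P^2)A^\mu$. This defines the hadronic
vacuum polarization, with the sign of an effective Lagrangian
$-\frac14{\cal F}_{\mu\nu}\Pi{\cal F}^{\mu\nu}$. The amplitude of
${\cal F}^{+\lambda}$ is $\mp ip^+\epsilon^\lambda$ for a transverse wave and
$\mp iP_i\ell^\lambda$ for a longitudinal one, the upper sign referring to $i=1$.
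In the longitudinal case $\epsilon_i^+=p^+/P_i$. With
$\Pi_i=\Pi^{\mrm{bare}}(P_i^2)$, the right-hand side of (\ref{ward}) becomes
\begin{equation}
ip^+\,(P_1^2\Pi_1-P_2^2\Pi_2)\quad(\mrm{T})\ ,\qquad
ip^+\,P_1P_2\,(\Pi_2-\Pi_1)\quad(\mrm{L})\ .
\label{rhs}
\end{equation}

It remains to renormalize. In pure QCD, $T^{++}$ is finite and is left unchanged
by minimal subtraction \cite{CS}. In the external field, gauge invariance,
charge conjugation and dimension allow one further counterterm:
\begin{equation}
\sum_aO_a^2=T^{++}+Z\,O_\gamma\ ,\qquad
O_\gamma=-{\cal F}^{+\lambda}{\cal F}^+{}_\lambda\ .
\end{equation}
From the amplitudes just given, $\langle O_\gamma\rangle_{12}$ equals $2(p^+)^2$
for T and vanishes for L, whatever the virtualities. Write also
$\Pi^{\mrm{bare}}=\Pi+Z'$, where $\Pi(P^2,\mu^2)$ is the $\MS$ vacuum
polarization. Both $Z$ and $Z'$ consist of pure poles and do not depend on
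momenta. By (\ref{lhs}) and (\ref{rhs}), $M_{\mrm T}$ is a finite expression
plus $Z+Z'$. As $M_{\mrm T}$ is finite, $Z+Z'=0$. No finite constant is left
over, and
\begin{align}
M_{\mrm T}(P_1^2,P_2^2)&=
 \frac{P_1^2\,\Pi(P_1^2,\mu^2)-P_2^2\,\Pi(P_2^2,\mu^2)}{P_1^2-P_2^2}\ ,
\label{MT}\\
M_{\mrm L}(P_1^2,P_2^2)&=-P_1P_2\,
 \frac{\Pi(P_1^2,\mu^2)-\Pi(P_2^2,\mu^2)}{P_1^2-P_2^2}\ .
\label{ML}
\end{align}
These relations have neither perturbative nor power corrections. They extend
to $P_1=P_2$ by continuity, since $p_1^2$, $p_2^2$ and $\Delta^2$ all lie below
the hadronic thresholds.

Let $R(s)$ be the ratio of the hadronic to the point-like muonic cross section
in $\ee$ annihilation, and $s_0=4m_\pi^2$ its threshold. Then
\begin{equation}
\Pi(0,\mu^2)-\Pi(P^2,\mu^2)=\int\dd\rho(s)\,\frac{P^2}{s+P^2}\ ,\qquad
\dd\rho(s)=\frac{\aem}{3\pi}\,R(s)\,\frac{\dd s}{s}\ .
\end{equation}
Inserting this in (\ref{MT}) and using $P^4/(s+P^2)=P^2-s+s^2/(s+P^2)$, one finds
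\begin{equation}
M_{\mrm T}(P_1^2,P_2^2)=\Pi(0,\mu^2)
 +\int\dd\rho(s)\left[\frac{s}{s+P_1^2}\,\frac{s}{s+P_2^2}-1\right]\ .
\label{spectral}
\end{equation}

The earlier sum rules lie on the diagonal $P_1=P_2$. There the $P^2$ dependence of
(\ref{MT}) and (\ref{ML}) is that of \cite{FG}. A narrow vector meson
contributes a double pole to (\ref{spectral}) and no single pole, so the
single-pole terms neglected in \cite{Schuler} cancel exactly in the momentum
sum. They need not vanish for individual partons. For the real photon,
$M_{\mrm T}=\Pi(0,\mu^2)$ is the all-order $\MS$ form of the quantity $1-Z_3$ of
\cite{Schuler}. It is the hadronic shift of the $\MS$ electromagnetic coupling,
evaluated in \cite{EF} as $(83.56\pm0.45\pm0.18)\times10^{-4}$ for three flavours at
$\mu=2\,$GeV. Hence
\begin{equation}
\sum_a\int_0^1\dd x\,x\,f_a^\gamma(x,4\,\mrm{GeV}^2)=(1.145\pm0.007)\,\aem\ .
\label{number}
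\end{equation}
The two leading-order scenarios of \cite{Schuler} give $1.06\,\aem$ and
$1.33\,\aem$.

Two checks can be made. First, (\ref{MT}) equates the scale dependence of
$M_{\mrm T}$ with the quark part of the QED $\beta$ function, which is known to
five loops \cite{BCKR}. With $a_{\mrm s}=\as/4\pi$,
\begin{equation}
\frac{\dd M_{\mrm T}}{\dd\ln\mu^2}=\frac{3\aem}{4\pi}\sum_\q e_\q^2
\left[\frac43+\frac{16}{3}a_{\mrm s}
 +\left(\frac{500}{9}-\frac{88}{27}n_f\right)a_{\mrm s}^2+\dots\right]\ .
\end{equation}
The second moments of the photon--quark and photon--gluon splitting functions
computed in \cite{MVV} add up to $1.33333$, $7.30864-1.97531=5.33333$ and
$55.55556-3.25926\,n_f$ for the three coefficients, in agreement.

Second, (\ref{def}) can be calculated at one loop for massless quarks. With
$\bar x=1-x$, the product of the two $\gamma\to\q\bar\q$ light-front wave
functions in $4-2\varepsilon$ dimensions gives
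\[
\frac{3\aem e_\q^2}{\pi}\left[1-\frac{2x\bar x}{1-\varepsilon}\right]
\int\frac{\dd^{2-2\varepsilon}k}{\pi^{1-\varepsilon}}\,
\frac{(\mu^2e^{\gamma_E})^\varepsilon\,k^2}
 {(k^2+x\bar xP_1^2)(k^2+x\bar xP_2^2)}\ .
\]
After partial fractioning and subtraction of the pole,
\begin{gather}
f_\q=\frac{3\aem e_\q^2}{\pi}
 \left\{(x^2+\bar x^2)\left[L_{12}-\ln(x\bar x)\right]-2x\bar x\right\}\ ,
\qquad f_\g=0\ ,\label{box}\\
L_{12}=\frac{P_1^2\ln(\mu^2/P_1^2)-P_2^2\ln(\mu^2/P_2^2)}{P_1^2-P_2^2}\ .\nonumber
\end{gather}
Since $f_\q$ is symmetric in $x\leftrightarrow\bar x$ and
$-\int_0^1\dd x\,(x^2+\bar x^2)\ln(x\bar x)=13/9$, the momentum sum is
$(\aem/\pi)\sum e_\q^2\,(L_{12}+5/3)$. This is (\ref{MT}) with the one-loop
$\Pi=(\aem/\pi)\sum e_\q^2\,[\ln(\mu^2/P^2)+5/3]$.

The PDFs (\ref{def}) of transverse photons obey the ordinary inhomogeneous
evolution equations, again because $\Delta^+=0$. For large and comparable
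$P_i^2$ they are thus calculable in the same way as the diagonal ones
\cite{UW}, up to corrections in powers of $\Lambda_{\mrm{QCD}}^2/P_i^2$.
Equation (\ref{box}) at $\mu\sim P_i$ is the boundary condition needed at
next-to-leading order.

\subsubsection*{3.~~The bounds on the real-photon distributions}

From now on all photons are transverse. We consider the real photon,
$P_0^2=0$, together with $N$ virtualities $P_1^2,\dots,P_N^2$.

Positivity is not guaranteed for $\MS$ distributions, so we pass to structure
functions. Let $F_\q$ be the structure function $F_2$ of the current
$\bar\psi_\q\gamma^\mu\psi_\q$. Through NNLO, the measured function is
$F_2^\gamma=\sum e_\q^2F_\q$. Let $F_\g$ be the structure function of the
scalar probe $G_{\mu\nu}G^{\mu\nu}$ \cite{Soar}, normalized to $xf_\g$ at lowest
order.

Fix $x$ and $Q^2$, and set
\begin{equation}
q_0=-xp_0+\frac{Q^2}{2xp^+}\,\ell\ ,\qquad k=p_0+q_0\ ,\qquad q_i=k-p_i\ .
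\end{equation}
Then $q_i^+=-xp^+$ and $-q_i^2=Q^2+xP_i^2$. All the pairs $(p_i,q_i)$ have the
same total momentum $k$ and can produce the same hadronic states $X$. For a
probe $S$ the amplitudes are
\[
{\cal A}_i(X)=\int\dd^4y\,e^{-ip_iy}\,
 \langle X|\,{\mrm T}\,S(0)\;\epsilon\!\cdot\! j(y)\,|0\rangle\ ,
\]
and the structure functions become matrices:
\begin{equation}
F_a^{ij}(x,Q^2)=\mrm{Re}\sum_{S,\epsilon}{\cal N}_S\sum_X(2\pi)^4\delta^4(k-p_X)\,
 {\cal A}_j^*(X)\,{\cal A}_i(X)\ .
\label{gram}
\end{equation}
For the gluon there is one probe. For a quark, $S$ runs over the three
components of the current that appear in
$F_2=x(W^{11}+W^{22})+(8x^3/Q^2)\,p_{0\mu}p_{0\nu}W^{\mu\nu}$, where
$W^{\mu\nu}$ is the hadronic tensor. In both cases the factors ${\cal N}_S$ are
positive and independent of $i$ and $j$. Hence $F_a^{ij}$ is a positive
semi-definite matrix for every $a$ and $x$.\footnote{Stable particles
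contribute $\delta$ functions in $x$. All the integrands below are homogeneous of
degree one in the densities, which may therefore be taken with respect to any
common dominating measure.}

Equation (\ref{gram}) is the absorptive part of a Compton amplitude with
$\Delta^+=\Delta^2=0$, to which the OPE applies \cite{OPE}. Total derivatives
enter through $q_0\cdot\Delta=O(P_i^2)$ and are power-suppressed, as are the
differences among the $q_i^2$. The coefficient functions are thus those of
forward scattering \cite{MVV,Soar}. Up to power corrections,
\begin{equation}
\int_0^1\dd x\,F_a^{ij}=\sum_bC_{ab}\int_0^1\dd x\,x\,
 f_b(x,Q^2;P_i^2,P_j^2)+C_{a\gamma}\ ,
\label{ope}
\end{equation}
with $C_{ab}=\delta_{ab}+O(\as)$. The last term does not depend on $i$ or $j$,
because $\langle O_\gamma\rangle_{ij}$ does not.

Define weights $w_a$ by $\sum_aw_aC_{ab}=1$ for all $b$. They equal
$1+O(\as)$, and we take $Q^2$ large enough for them to be positive. The
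functions
\begin{equation}
\phi_a^{ij}(x,Q^2)=w_a\,F_a^{ij}(x,Q^2)
\end{equation}
are the momentum densities $xf_a$ in a physical factorization scheme, which
preserves both positivity and the sum rule. Writing $\int$ without a measure for
$\sum_a\int_0^1\dd x$, we have from (\ref{ope})
\begin{equation}
\Sigma_{ij}\equiv\int\phi^{ij}
 =M_{\mrm T}(P_i^2,P_j^2)\Big|_{\mu=Q}+\kappa+\eta_{ij}\ ,
\qquad|\eta_{ij}|\le\eta\ .
\label{Sigma}
\end{equation}
Here $\eta$ bounds the remainder of the OPE. It falls as a power of $1/Q^2$ for
virtualities in any fixed bounded range. The constant is
\begin{equation}
\kappa=\sum_aw_aC_{a\gamma}=-\frac{3\aem}{4\pi}\sum_\q e_\q^2+O(\aem\as)\ ,
\end{equation}
with $C_{\q\gamma}$ taken from \cite{MVV}. At lowest order,
$\Sigma_{ii}=(\aem/\pi)\sum e_\q^2\,[\ln(Q^2/P_i^2)-1/12]$, which is the
normalization used in \cite{FG}.

Now let $\phi^\gamma=\phi^{00}$ be the densities of the real photon. For any
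real $c_1,\dots,c_N$ form the reference densities
\begin{equation}
\phi_a^c=\sum_{i,j=1}^Nc_ic_j\,\phi_a^{ij}\ \ge\ 0\ ,
\end{equation}
which involve virtual photons only. Put $\Sigma_{cc}=\int\phi^c$ and
$\Sigma_{0c}=\sum_ic_i\Sigma_{0i}$. The Cauchy--Schwarz inequality gives
$|\sum_ic_i\phi_a^{0i}|\le(\phi_a^\gamma\phi_a^c)^{1/2}$ at each $x$.
The interference terms $\phi_a^{0i}$ are unknown, but their total is fixed by
(\ref{Sigma}), with $M_{\mrm T}(0,P_i^2)=\Pi(P_i^2,Q^2)$. Therefore
\begin{equation}
\sum_a\int_0^1\dd x\,\sqrt{\phi_a^\gamma\,\phi_a^c}\ \ge\ |\Sigma_{0c}|
=\left|\sum_{i=1}^Nc_i\left[\Pi(P_i^2,Q^2)+\kappa+\eta_{0i}\right]\right|\ .
\label{overlap}
\end{equation}

Expanding the square, one obtains from (\ref{overlap})
\begin{equation}
\int\left(\sqrt{\phi^\gamma}-\sqrt{\phi^c}\right)^2\ \le\ H^2
\equiv\Sigma_{00}-2\Sigma_{0c}+\Sigma_{cc}
=\sum_{i,j=0}^Nb_ib_j\Sigma_{ij}\ ,
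\label{H}
\end{equation}
where $b_0=1$ and $b_i=-c_i$. Choose $\sum_ic_i=1$. Then $\sum_{i\ge0}b_i=0$, and
every term of (\ref{Sigma}) and (\ref{spectral}) that is independent of $i$ and
$j$ drops out of $H^2$. This removes $\kappa$ and $\Pi(0,Q^2)$, and with them all
the leading-twist dependence on $Q^2$. What is left of the integrand in
(\ref{spectral}) is the square of
\begin{equation}
r(s)=\sum_{i=0}^Nb_i\,\frac{s}{s+P_i^2}=\sum_{i=1}^Nc_i\,\frac{P_i^2}{s+P_i^2}\ .
\label{r}
\end{equation}
This yields the central inequality,
\begin{equation}
\boxed{\ \sum_a\int_0^1\dd x\left(\sqrt{\phi_a^\gamma}-\sqrt{\phi_a^c}\right)^2
\le H^2\le\frac{\aem}{3\pi}\int_{s_0}^\infty\frac{\dd s}{s}\,R(s)\,r(s)^2
+\eta\Big(1+\sum_i|c_i|\Big)^2\ }
\label{final}
\end{equation}
The error made in replacing the real photon by a combination of virtual ones is
thus bounded by a convergent integral over measured data. To state
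(\ref{final}) for the $F_a$ themselves, one divides its right-hand side by
$\min_aw_a=1+O(\as)$.

Bounds on individual quantities follow at once. Let $\omega_a(x)$ be any weight
between 0 and 1. The triangle inequality in $L^2$ gives
\begin{equation}
\left|\ \Big(\int\omega\,\phi^\gamma\Big)^{1/2}
 -\Big(\int\omega\,\phi^c\Big)^{1/2}\right|\ \le\ H\ .
\label{weights}
\end{equation}
The weight may select the gluon momentum, an $x$ bin of one flavour, or a
moment with $n\ge2$.

There is also a form for the momentum fractions
$t_\gamma=\int\omega\phi^\gamma/\Sigma_{00}$ and
$t_c=\int\omega\phi^c/\Sigma_{cc}$. Insert $1=\omega+(1-\omega)$ in
(\ref{overlap}) and apply the Cauchy--Schwarz inequality to each part:
\[
\sqrt{t_\gamma t_c}+\sqrt{(1-t_\gamma)(1-t_c)}\ \ge\
\frac{|\Sigma_{0c}|}{\sqrt{\Sigma_{00}\Sigma_{cc}}}\equiv\cos\theta\ .
\]
The left-hand side is the cosine of a difference of angles, so that
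\begin{equation}
\left|\arcsin\sqrt{t_\gamma}-\arcsin\sqrt{t_c}\,\right|\ \le\ \theta\ ,
\qquad\sin^2\theta\le H^2/\Sigma_{00}\ .
\label{angle}
\end{equation}
The second inequality holds because $\Sigma_{00}\sin^2\theta$ is the minimum of
(\ref{H}) under a common rescaling of the $c_i$.

\subsubsection*{4.~~The strength of the bounds}

We first show that nothing has been lost in passing from positivity and the
sum rule to (\ref{overlap}). Suppose that the numbers $\Sigma_{ij}$ and the
virtual-photon matrices $\Phi_a(x)=(\phi_a^{ij})_{i,j\ge1}$ are given. Let
$\phi^\gamma\ge0$ be any set of functions with $\int\phi^\gamma=\Sigma_{00}$
that satisfies (\ref{overlap}) for all $c\in\mathbb{R}^N$. We construct
interference terms that complete it to a positive matrix obeying (\ref{Sigma}).

For a measurable vector field $u_a(x)\in\mathbb{R}^N$ with $|u|\le1$, set
$\phi^{0i}=\sqrt{\phi^\gamma}\,(\Phi^{1/2}u)_i$. The completed matrix is positive
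semi-definite, because its quadratic form on a vector $(c_0,c)$ is
\[
c_0^2\phi^\gamma+2c_0\sqrt{\phi^\gamma}\;u\cdot\Phi^{1/2}c+|\Phi^{1/2}c|^2
\ \ge\ \left(|c_0|\sqrt{\phi^\gamma}-|\Phi^{1/2}c|\right)^2\ .
\]
The entries of $\sqrt{\phi^\gamma}\,\Phi^{1/2}$ are integrable, being products
of square-integrable functions. The fields $u$ form a convex, weak-$*$ compact
set. The vectors $(\int\phi^{0i})_{i\ge1}$ therefore fill a compact convex subset
$V$ of $\mathbb{R}^N$. Taking $u$ along $\Phi^{1/2}c$ shows that
\[
\max_{v\in V}\ c\cdot v=\int\sqrt{\phi^\gamma}\;|\Phi^{1/2}c|
=\int\sqrt{\phi^\gamma\phi^c}\ .
\]
If $(\Sigma_{0i})_{i\ge1}$ were outside $V$, a hyperplane would separate it
from $V$, and the normal $c$ of that hyperplane would violate (\ref{overlap}).
Hence a suitable $u$ exists. For every $N$, the normalization and the
inequalities (\ref{overlap}) are thus necessary and sufficient for consistency
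with positivity and the sum rule.

Next we show that the bounds close as $N$ grows. By partial fractions, any
real rational function with simple poles at the points $-P_i^2$, with $r(0)=1$
and $r(\infty)=0$, has the form (\ref{r}) with $\sum c_i=1$. Take $N=m+1$ equally
spaced virtualities $P_1^2<\dots<P_N^2$, with the two end points fixed, and choose
\begin{equation}
r(s)=\frac{P_1^2}{s+P_1^2}\ \prod_{j=2}^N\frac{P_j^2\,(s_j-s)}{s_j\,(s+P_j^2)}\ ,
\qquad s_j=P_j^2+2s_0\ .
\label{choice}
\end{equation}
As $s$ runs from $s_0$ to infinity, the $j$th factor of the product decreases
monotonically from $P_j^2/s_j$ to $-P_j^2/s_j$. Consequently
\begin{equation}
\int\dd\rho\,r^2\le E\,\lambda^{2m}\ ,\qquad
E=\int\dd\rho\,\frac{P_1^4}{(s+P_1^2)^2}\ ,\qquad
\lambda=\frac{P_N^2}{P_N^2+2s_0}<1\ .
\label{geom}
\end{equation}

To control the last term of (\ref{final}), note that $c_iP_i^2$ is the residue
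of (\ref{choice}) at $s=-P_i^2$, and that $P_j^2(s_j+P_i^2)/s_j\le2P_N^2$. With
the spacing $h=(P_N^2-P_1^2)/m$ and the inequality $m^m/m!\le e^m$,
\begin{equation}
\sum_i|c_i|\le\sum_{i=1}^N\frac{(2P_N^2/h)^m}{(i-1)!\,(N-i)!}
=\frac{(4P_N^2/h)^m}{m!}\le K^m\ ,\qquad K=\frac{4eP_N^2}{P_N^2-P_1^2}\ .
\end{equation}
Hence $H^2\le E\lambda^{2m}+4\eta K^{2m}$. Let $m$ be the largest integer with
$\eta K^{2m}\le E\lambda^{2m}$; it is positive at large $Q^2$. Then
\begin{equation}
H^2\le\frac{5E}{\lambda^2}\left(\frac{\eta}{E}\right)^{\nu}\ ,\qquad
\nu=\frac{\ln(1/\lambda)}{\ln(K/\lambda)}>0\ .
\label{power}
\end{equation}

By (\ref{weights}), every moment with $n\ge2$ of the real-photon PDFs differs
from that of the reference by at most $H(2\sqrt{\Sigma_{00}}+H)$. Since
$\Sigma_{00}$ grows only as $\ln Q^2$, this error falls as a power of $1/Q^2$. It is
eventually smaller than any power of $\as(Q^2)$, and so resolves the
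non-perturbative term in (\ref{deco}). That virtual photons determine this term
uniquely is to be expected from analyticity in $P^2$. Equations (\ref{final})
and (\ref{power}) supply an explicit reconstruction and a bound on its error.

The estimate (\ref{power}) is one of principle: it uses only the threshold of
$R$, and $\nu$ is small. In practice one minimizes $\int\dd\rho\,r^2$, which is
quadratic in the $c_i$, for small $N$. The first two cases have closed forms.
Put $\xi=P^2/(s+P^2)$, let a prime denote $\dd/\dd\ln P^2$, and let $D=-\Pi'$ be
the Adler function. From $\xi'=\xi(1-\xi)$ one finds
\[
\int\dd\rho\,\xi'=D\ ,\qquad\int\dd\rho\,\xi\xi'=\frac{D-D'}{2}\ ,\qquad
\int\dd\rho\,\xi'^2=\frac{D-D''}{6}\ .
\]
One virtuality corresponds to $r=\xi$. Two neighbouring ones give, in the limit,
$r=\xi-\beta\xi'$, and we minimize over $\beta$. At leading twist the results are
\begin{equation}
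H_{(1)}^2=\Pi(0,\mu^2)-\Pi(P^2,\mu^2)-D\ ,\qquad
H_{(2)}^2=H_{(1)}^2-\frac32\,\frac{(D-D')^2}{D-D''}\ .
\label{H12}
\end{equation}
If $P^2$ lies in the perturbative domain, the only non-perturbative quantity
needed is the number (\ref{number}).

For orientation, take three flavours, $P^2=\mu^2=4\,$GeV$^2$ and $\as=0.303$
\cite{EF}. In units of $2\aem/3\pi$ and to second order in $a=\as/\pi$, one has
$\Pi=5/3-0.225\,a+0.85\,a^2$, $D=1+a+1.64\,a^2$, $D'=-9a^2/4$ and $D''=0$
\cite{BCKR}. This gives
\begin{equation}
H_{(1)}^2\approx0.56\,\aem\ ,\qquad H_{(2)}^2\approx0.19\,\aem\ .
\end{equation}
At $Q^2=100\,$GeV$^2$, still with three flavours, $\Sigma_{00}$, $\Sigma_{01}$
and $\Sigma_{11}$ are about $1.72$, $0.92$ and $0.69$ times $\aem$. The
normalized overlap of the real photon with the reference is then at least
$0.85$ for one virtuality and $0.94$ for two. By (\ref{angle}), a class of partons
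that carries 10\% of the reference momentum carries at most about 60\% of the
real-photon parton momentum in the first case, and 40\% in the second. These
figures are estimates, since power corrections and higher orders have been
omitted.

At this level the bounds are loose. The price of tightening them is that larger
coefficients $c_i$ magnify the uncertainties of the virtual-photon input, so
perturbation theory can supply that input only for small $N$. The matrix
elements (\ref{def}) involve only space-like photons, and their low moments
could instead be computed on the lattice \cite{JJ}. We have not carried out
such a calculation, or a comparison with fitted distributions. For a fit,
(\ref{number}) removes one parameter, and (\ref{overlap}) provides tests of
the quark and gluon shapes that do not depend on the parametrization.

\end{document}
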